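\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\psl}{\mathrm{PSL}_2\R}
\newcommand{\pgl}{\mathrm{PGL}_2\R}
\newcommand{\SL}{\mathrm{SL}_2\R}
\newcommand{\wG}{\omega_{\mathcal G}}
\newcommand{\Bc}{\mathcal{B}_c}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bow-ties and reflections]{On the Wolpert formula for bow-tie representations}
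\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faraco--Maret that provides Darboux charts for bow-tie representations of a genus-2 surface group. The charts come from a normal form for pairs of matrices with elliptic commutator. The Goldman form is then obtained by evaluating the surface relation in \v{S}evera's central extension. An involution has only one involutive lift to that extension, and this reduces the evaluation to products inside one-parameter subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A second look at bow-ties}
Let $S$ be a closed oriented surface of genus $2$ and let $c$ be an essential separating simple closed curve on $S$. We write $\Bc$ for the set of conjugacy classes of representations $\pi_1S\to\psl$ that have Euler number $\pm1$ and send $c$ to an elliptic element. Faraco--Maret~\cite{FM} named these representations \emph{bow-ties}, after the pair of pentagons with a common vertex that encodes them. On these pentagons they measure two lengths $\ell_1,\ell_2$, two twists $\tau_1,\tau_2$, and two angles $\beta,\gamma$ (Definitions~\ref{defn:length-twist} and~\ref{defn:coordinates}). The purpose of this note is to give a simpler proof of their main result.

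\begin{thma}[{\cite{FM}}; Theorems~\ref{thm:coordinates} \&~\ref{thm:wolpert} below]\label{thm:main}
For every such curve $c$, the functions $(\ell_1,\tau_1,\beta,\gamma,\ell_2,\tau_2)$ identify $\Bc$ diffeomorphically with two disjoint copies of
\[
M=\R_{>0}\times\R\times(0,2\pi)\times\R/2\pi\Z\times\R_{>0}\times\R,
\]
one for each value of the Euler number. On both copies, the Goldman symplectic form is
\[
\wG=-d\ell_1\wedge d\tau_1-d\beta\wedge d\gamma-d\ell_2\wedge d\tau_2.
\]
\end{thma}

The twists $\tau_1,\tau_2$ can be measured in two opposite directions, and both occur in~\cite{FM}. We follow the direction of the genus-2 twist flows of that paper, which is the one for which the formula holds as written (Remark~\ref{rmk:signs}).

\subsection{Some ideas about the proof}
The proof in~\cite{FM} builds the charts from the Fenchel--Nielsen theory of hyperbolic cone tori and the additivity of the Toledo number. It then follows Wolpert~\cite{wolpert}. Goldman's duality between lengths and twist flows~\cite{goldman-flows} determines all but three coefficients of $\wG$. These three are invariant under twisting, and they are shown to vanish on a symmetric locus by pulling back each coordinate under an anti-symplectic involution.

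We use none of these ingredients. Starting from the definitions of the Euler number and of the Goldman form, we proceed in two steps.
\begin{enumerate}
\item We solve the equation $[A,B]=R$, where $R$ is a rotation about $i$. One trace identity locates the axis of $A$, after which $B$ is determined up to the centralizer of $A$ (Proposition~\ref{prop:normal-form}). This gives both the charts and the Euler number.
\item We evaluate $[a_1,b_1][a_2,b_2]$ in a central extension of $C^\infty(M,\pgl)$ by $2$-forms, where its value is $\wG$. Each commutator is a product of four reflections, the middle two of which cancel. They also cancel in the extension, because an involution has a unique involutive lift (Lemma~\ref{lem:involutions}). What is left is the formula of Theorem~\ref{thm:main}, at every point at once.
\end{enumerate}

\subsection{Earlier work}
The statement, the coordinates, and the three reflections of Section~\ref{sec:reflections} are due to Faraco--Maret. The central extension and the product formula for the symplectic form are due to \v{S}evera~\cite[Section~3]{severa}, who generalized a formula of Alekseev--Malkin--Meinrenken~\cite{AMM}; see also~\cite{meinrenken}. We include the short derivation that we need.

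The principle that reflections force the length--length terms to vanish is Wolpert's~\cite{wolpert}. His formula on Teichm\"uller space has several recent proofs. Kawazumi~\cite{kawazumi} evaluates the cup product on an explicit cellular cocycle, Ablondi~\cite{ablondi} applies the symmetry of each pair of pants to de Rham representatives at arbitrary twists, and Le Guilloux~\cite{leguilloux} uses cross ratios and Poincar\'e series. For $\mathrm{SL}_2\mathbb C$, Bertola--Korotkin--Pillet~\cite{BKP} compute the Goldman form from matrices in coordinates that combine lengths, twists and shears. Our argument is closest in spirit to those of Kawazumi and Ablondi. We have not seen Lemma~\ref{lem:involutions} used for this purpose before.

\subsection{Organization of the paper}
Section~\ref{sec:background} fixes conventions and introduces the central extension. Section~\ref{sec:tori} treats a single handle. In Section~\ref{sec:bow-ties}, we put two handles together and prove Theorem~\ref{thm:main}.

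\section{Background}\label{sec:background}

\subsection{Isometries}
We view $\pgl$ as the full isometry group of the upper half-plane and set
\[
D(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
E(t)=\begin{pmatrix}\cosh\frac t2&\sinh\frac t2\\[2pt] \sinh\frac t2&\cosh\frac t2\end{pmatrix},\quad
R(t)=\begin{pmatrix}\cos\frac t2&-\sin\frac t2\\[2pt] \sin\frac t2&\cos\frac t2\end{pmatrix}.
\]
Here $D(t)$ translates by $t$ along the upward imaginary axis $L$, $E(t)$ translates by $t$ along the unit half-circle, and $R(t)$ rotates clockwise by $t$ about $i$. The matrix $N=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts as the reflection in the unit half-circle and satisfies
\begin{equation}\label{eq:N}
N^2=I,\qquad ND(t)=D(-t)N,\qquad NE(t)=E(t)N,\qquad NR(t)=R(-t)N.
\end{equation}

\subsection{Character varieties}
Since $c$ cuts $S$ into two one-holed tori, there is a geometric presentation
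\[
\pi_1S=\langle a_1,b_1,a_2,b_2 : [a_1,b_1][a_2,b_2]=1\rangle,\qquad [a,b]=aba^{-1}b^{-1},
\]
in which $[a_1,b_1]$ represents $c$. We fix any such presentation. Given a representation $\rho\colon\pi_1S\to\psl$, we write $A_j=\rho(a_j)$ and $B_j=\rho(b_j)$.

\subsubsection{Euler number}
We mark lifts to the universal cover of $\psl$ with a tilde, and $\wt R$ denotes the one-parameter subgroup lifting $R$. In a central extension, the commutator of two lifts does not depend on the choice of lifts. The \emph{Euler number} of $\rho$ is the integer defined by
\begin{equation}\label{eq:euler}
[\wt A_1,\wt B_1][\wt A_2,\wt B_2]=\wt R\big(2\pi\eu(\rho)\big).
\end{equation}
We write $\Bc=\Bc^+\sqcup\Bc^-$ according to its sign; the opposite sign convention only exchanges the two labels. Representations with Euler number $\pm1$ form a submanifold of $(\psl)^4$. Their conjugacy classes also form a manifold, and the projection is a submersion~\cite{goldman-symplectic,goldman-components}. The sets $\Bc^\pm$ are open in this quotient, since ellipticity is an open condition.

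\subsubsection{Goldman form}
A first-order deformation $\dot\rho$ of $\rho$ gives a cocycle $u(x)=\dot\rho(x)\rho(x)^{-1}$. The \emph{Goldman form}~\cite{goldman-symplectic} is the skew-symmetric pairing obtained by evaluating the cup product
\[
(u\cup v)(x,y)=2\Tr\big(u(x)\,\rho(x)v(y)\rho(x)^{-1}\big)
\]
on the fundamental class of $S$. Spell the word $[a_1,b_1][a_2,b_2]$ as $x_1\cdots x_8$ and triangulate the corresponding octagon from one vertex. This represents the fundamental class, in the normalized bar complex, by the cycle
\begin{equation}\label{eq:cycle}
\sum_{k=1}^{7}\,[\,x_1\cdots x_k\mid x_{k+1}\,]\;-\sum_{x\in\{a_1,b_1,a_2,b_2\}}[\,x\mid x^{-1}\,].
\end{equation}
The factor $2$ and the orientation given by~\eqref{eq:cycle} fix the scale and the overall sign of $\wG$. They match the genus-2 normalization of~\cite{FM}, see Remark~\ref{rmk:signs}.

\subsection{A central extension}
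Let $U$ be a manifold. For smooth maps $f,g\colon U\to\pgl$, define
\[
\kappa(f,g)=\Tr\big(f^{-1}df\wedge dg\,g^{-1}\big)\in\Omega^2(U),
\]
using local matrix representatives of determinant $\pm1$. By the Leibniz rule, the sums $\kappa(f,g)+\kappa(fg,h)$ and $\kappa(f,gh)+\kappa(g,h)$ are both equal to
\[
\kappa(f,g)+\kappa(g,h)+\Tr\big(f^{-1}df\wedge g\,dh\,h^{-1}g^{-1}\big).
\]
Moreover, $\kappa(f,g)=0$ if $f$ or $g$ is constant, and $\kappa(f,f^{-1})=-\Tr(f^{-1}df\wedge f^{-1}df)=0$. Therefore
\[
(f,\mu)(g,\nu)=\big(fg,\ \mu+\nu+\kappa(f,g)\big)
\]
is a group law on $C^\infty(U,\pgl)\times\Omega^2(U)$. We write $z(\mu)=(1,\mu)$, which is central, and $\wh f=(f,0)$. Then $\wh f^{\,-1}=\wh{f^{-1}}$, and $\wh f\,\wh g=\wh{fg}$ when $f$ or $g$ is constant. Since $\Tr(D'(0)^2)=1/2$ and $\Tr(R'(0)^2)=-1/2$, any two functions $s,t$ on $U$ satisfy
\begin{equation}\label{eq:one-parameter}
\wh D(s)\wh D(t)=z\big(\tfrac12\,ds\wedge dt\big)\,\wh D(s+t),\qquad
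\wh R(s)\wh R(t)=z\big({-\tfrac12}\,ds\wedge dt\big)\,\wh R(s+t).
\end{equation}
In the second identity, $s$ and $t$ may take values in $\R/2\pi\Z$.

\begin{fact}[{compare~\cite[Theorem~3.1]{severa}}]\label{fact:severa}
Let $\rho$ be a smooth family of representations with Euler number $\pm1$, parametrized by $U$, and let $\omega$ be the pullback of $\wG$ to $U$. Then
\[
[\wh A_1,\wh B_1][\wh A_2,\wh B_2]=z(\omega).
\]
\end{fact}
\begin{proof}
Take two tangent vectors at a point of $U$, with cocycles $u$ and $v$. On these vectors, $\kappa(\rho(x),\rho(y))$ takes the value $\frac12(u\cup v-v\cup u)(x,y)$. We sum over the cycle~\eqref{eq:cycle}. Since $\wG$ is skew-symmetric and $\kappa(f,f^{-1})=0$, we get
\[
\omega=\sum_{k=1}^7\kappa\big(\rho(x_1\cdots x_k),\rho(x_{k+1})\big).
\]
By the group law, this says that $\wh{\rho(x_1)}\cdots\wh{\rho(x_8)}=(1,\omega)$.
\end{proof}

\begin{lem}\label{lem:involutions}
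If $f,g\colon U\to\pgl$ are smooth and $f^2=1$, then $\wh g\,\wh f\,\wh g^{\,-1}=\wh{gfg^{-1}}$.
\end{lem}
\begin{proof}
As $f=f^{-1}$, we have $(f,\mu)^2=z(2\mu)$. So $\wh f$ is the unique lift of $f$ with trivial square. The same is true for $gfg^{-1}$, and $\wh g\,\wh f\,\wh g^{\,-1}$ is a lift of $gfg^{-1}$ with trivial square.
\end{proof}

\section{One-holed tori}\label{sec:tori}

\subsection{Overview}
We list the pairs $(A,B)$ with elliptic commutator (Section~\ref{sec:normal-form}), read off their lengths and twists (Section~\ref{sec:reflections}), and compute their commutators in the central extension (Section~\ref{sec:lifted}).

\subsection{Explicit parametrization}\label{sec:normal-form}
We begin with a classical observation.

\begin{fact}\label{fact:hyperbolic}
If $A,B\in\SL$ and $\Tr[A,B]<2$, then $A$ is hyperbolic.
\end{fact}
\begin{proof}
Otherwise, up to sign and conjugation, $A$ is $R(t)$ or $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. If $B=(b_{kl})$, then $\Tr[A,B]$ equals $2+\sin^2(t/2)\big(\sum b_{kl}^2-2\big)$ in the first case and $2+t^2b_{21}^2$ in the second. Both numbers are at least $2$, because $\sum b_{kl}^2\geq2\det B=2$.
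\end{proof}

Given $(\ell,\tau,\theta,\phi)\in\R_{>0}\times\R\times(-2\pi,2\pi)\times\R/2\pi\Z$, we define $r\in\R$ by
\begin{equation}\label{eq:r}
\tanh(\ell/2)\sinh(r)=\tan(\theta/4).
\end{equation}
Note that $r$ has the sign of $\theta$. We let $P(\ell,\tau,\theta,\phi)\in(\psl)^2$ be the pair
\begin{equation}\label{eq:normal-form}
A=gD(\ell)g^{-1},\quad B=hD(-\tau)g^{-1},\qquad\text{where}\quad
\begin{cases}g=R(\phi)E(r),\\ h=R(\phi-\theta/2)E(-r).\end{cases}
\end{equation}
Conjugating this pair by $R(t)$ adds $t$ to $\phi$.

\begin{prop}\label{prop:normal-form}
The pair $(A,B)=P(\ell,\tau,\theta,\phi)$ satisfies $[\wt A,\wt B]=\wt R(\theta)$. Conversely, every pair in $(\psl)^2$ whose commutator is elliptic and fixes $i$ is of this form, with $\theta\neq0$.
\end{prop}
\begin{proof}
We may take $\phi=0$, and we compute in $\SL$. Multiplying out and using~\eqref{eq:r}, we find
\begin{align*}
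E(\pm r)D(\ell)E(\mp r)&=\cosh(\ell/2)\,I+\sinh(\ell/2)\begin{pmatrix}\cosh r&\mp\sinh r\\ \pm\sinh r&-\cosh r\end{pmatrix}\\
&=\lambda R(\pm\theta/2)+\Delta,
\end{align*}
where $\lambda=\cosh(\ell/2)/\cos(\theta/4)>0$ and $\Delta=\sinh(\ell/2)\cosh(r)\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. In particular, $A=\lambda R(\theta/2)+\Delta$. Since $\Delta R(t)=R(-t)\Delta$, it follows that
\begin{equation}\label{eq:key}
hD(\ell)h^{-1}=\lambda R(-\theta/2)+R(-\theta)\Delta=R(-\theta)A.
\end{equation}
The left-hand side is $BAB^{-1}$, so $[A,B]=R(\theta)$. Now $[\wt A,\wt B]$ and $\wt R(\theta)$ are continuous lifts of the same map on the connected space of parameters. They agree when $\theta=\tau=0$, because then $B=I$. Hence they agree everywhere.

Conversely, let $A,B\in\SL$ satisfy $[A,B]=R(t)$ with $t\notin2\pi\Z$. By Fact~\ref{fact:hyperbolic}, $A$ is hyperbolic, and we may assume that its trace is positive. Up to rotations about $i$, an oriented geodesic is determined by its signed distance to $i$, so it can be rotated to $E(r)L$ for some $r\in\R$. After conjugating by a rotation, we thus have $A=E(r)D(\ell)E(-r)$ with $\ell>0$. Define $\theta\in(-2\pi,2\pi)$ by~\eqref{eq:r}, and define $g,h$ by~\eqref{eq:normal-form} with $\phi=0$. Taking traces in
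\[
BAB^{-1}=R(-t)A=\lambda R(\theta/2-t)+R(-t)\Delta
\]
gives $\cos(\theta/4)=\cos(\theta/4-t/2)$. As $t\notin2\pi\Z$, this forces $t\equiv\theta$ modulo $4\pi$, and in particular $\theta\neq0$. By~\eqref{eq:key}, we obtain $BgD(\ell)g^{-1}B^{-1}=hD(\ell)h^{-1}$. So $h^{-1}Bg$ commutes with $D(\ell)$, and it equals $\pm D(-\tau)$ for some $\tau\in\R$.
\end{proof}

\subsection{Lengths, twists, and three reflections}\label{sec:reflections}
Let $(A,B)=P(\ell,\tau,\theta,\phi)$ and $A'=BAB^{-1}=hD(\ell)h^{-1}$. By~\eqref{eq:N}, the reflections
\begin{equation}\label{eq:sigma}
\sigma=gNg^{-1}=R(2\phi)N,\qquad \sigma'=hNh^{-1}=R(2\phi-\theta)N
\end{equation}
satisfy $\sigma\sigma'=R(\theta)=A(A')^{-1}$. Hence $\sigma A=\sigma'A'$. We call this element $\varsigma$, so that
\begin{equation}\label{eq:varsigma}
\varsigma=g\,ND(\ell)\,g^{-1}=h\,ND(\ell)\,h^{-1}.
\end{equation}
It is a reflection too, because $ND(\ell)=D(-\ell/2)ND(\ell/2)$ is the reflection in the line perpendicular to $L$ at $D(-\ell/2)i$.

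We now recall the geometric quantities of~\cite[Sections~3.2 and~3.3]{FM}. Lemma~\ref{lem:dictionary}, together with Proposition~\ref{prop:normal-form}, shows that they are well defined.

\begin{defn}\label{defn:length-twist}
Let $A,B\in\psl$ have elliptic commutator. Orient the axes of $A$ and $BAB^{-1}$ in the direction of translation, and let $H$ and $H'$ be the respective feet of their common perpendicular. The \emph{length} of $(A,B)$ is the translation length of $A$. Its \emph{twist} is the signed distance from $B(H)$ to $H'$ along the second axis. The points $Y$ and $Y'$ are obtained by moving $H$ and $H'$ forward along their axes by half the length.
\end{defn}

\begin{lem}\label{lem:dictionary}
If $\theta\neq0$, then $P(\ell,\tau,\theta,\phi)$ has length $\ell$ and twist $\tau$, and $Y=g(i)$, $Y'=h(i)$.
\end{lem}
\begin{proof}
The length is $\ell$ by~\eqref{eq:normal-form}. The two oriented axes are $gL$ and $hL$, and they are distinct because $A(A')^{-1}$ is elliptic. By~\eqref{eq:varsigma}, the mirror of $\varsigma$ meets them orthogonally at $H=gD(-\ell/2)i$ and $H'=hD(-\ell/2)i$. Therefore $Y=g(i)$, $Y'=h(i)$, and $B(H)=hD(-\tau-\ell/2)i$.
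\end{proof}

The mirrors of $\sigma$ and $\sigma'$ join $Y$ and $Y'$ to $i$ without meeting the line $(HH')$. So $Y$ and $Y'$ lie on the same side of that line, as required in~\cite{FM}. They are the two vertices adjacent to $i$ in the pentagon of Faraco--Maret.

\subsection{The lifted commutator}\label{sec:lifted}
We now let the parameters vary.

\begin{prop}\label{prop:handle}
If $\ell,\tau,\theta,\phi$ are smooth functions on a manifold and $(A,B)=P(\ell,\tau,\theta,\phi)$, then
\[
[\wh A,\wh B]=z(-d\ell\wedge d\tau)\,\wh R(2\phi)\,\wh R(2\phi-\theta)^{-1}.
\]
\end{prop}
\begin{proof}
We may compute the commutator with any lifts of $A$ and $B$, and we choose $\wh g\,\wh D(\ell)\,\wh g^{\,-1}$ and $\wh h\,\wh D(-\tau)\,\wh g^{\,-1}$. Using~\eqref{eq:one-parameter} twice, we get
\begin{align*}
[\wh A,\wh B]&=\wh g\,\wh D(\ell)\,\wh g^{\,-1}\cdot\wh h\,\wh D(-\tau)\wh D(-\ell)\wh D(\tau)\,\wh h^{\,-1}\\
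&=z(-d\ell\wedge d\tau)\,\big(\wh g\,\wh D(\ell)\,\wh g^{\,-1}\big)\big(\wh h\,\wh D(\ell)\,\wh h^{\,-1}\big)^{-1}.
\end{align*}
Since $N$ is constant, $\wh D(\ell)=\wh N\cdot\wh{ND(\ell)}$. Both $N$ and $ND(\ell)$ are involutions, so Lemma~\ref{lem:involutions}, with~\eqref{eq:sigma} and~\eqref{eq:varsigma}, gives
\[
\wh g\,\wh D(\ell)\,\wh g^{\,-1}=\wh\sigma\,\wh\varsigma,\qquad
\wh h\,\wh D(\ell)\,\wh h^{\,-1}=\wh{\sigma'}\,\wh\varsigma.
\]
The two factors $\wh\varsigma$ cancel in the commutator. So do the factors $\wh N$ in $\wh\sigma=\wh R(2\phi)\wh N$ and $\wh{\sigma'}=\wh R(2\phi-\theta)\wh N$, which leaves the stated formula.
\end{proof}

\section{Bow-tie representations}\label{sec:bow-ties}

\subsection{Overview}
We write down one representative for each point of $\Bc$ (Section~\ref{sec:coordinates}) and apply Fact~\ref{fact:severa} to the resulting family (Section~\ref{sec:symplectic}).

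\subsection{Coordinates}\label{sec:coordinates}
The following functions were introduced in~\cite[Section~5.3]{FM}.

\begin{defn}\label{defn:coordinates}
Let $[\rho]\in\Bc$. For $j=1,2$, let $\ell_j,\tau_j,Y_j,Y_j'$ be the length, the twist and the two points attached to $(A_j,B_j)$ by Definition~\ref{defn:length-twist}. Let $O$ be the fixed point of $[A_1,B_1]$ and let $\beta\in(0,2\pi)$ be its clockwise rotation angle. Let $\gamma\in\R/2\pi\Z$ be the anti-clockwise angle from the ray $[OY_2)$ to the ray $[OY_1')$. We set
\[
\mathfrak T=(\ell_1,\tau_1,\beta,\gamma,\ell_2,\tau_2)\colon\Bc\to M.
\]
\end{defn}

The two rays exist because, in Lemma~\ref{lem:dictionary}, $Y$ and $Y'$ are at distance $|r|>0$ from $i$. Translation lengths, axes, common perpendiculars, and the centres and angles of rotations vary smoothly with the matrices. Hence $\mathfrak T$ is smooth.

\begin{thm}\label{thm:coordinates}
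The map $\mathfrak T$ restricts to diffeomorphisms $\Bc^+\to M$ and $\Bc^-\to M$.
\end{thm}
\begin{proof}
Fix a sign $\pm$. The solutions of $\theta_1+\theta_2=\pm2\pi$ in $(-2\pi,2\pi)^2$ are parametrized by $\beta\in(0,2\pi)$ as
\begin{equation}\label{eq:thetas}
(\theta_1,\theta_2)=\begin{cases}(\beta,\,2\pi-\beta)&\text{for the sign }+,\\ (\beta-2\pi,\,-\beta)&\text{for the sign }-.\end{cases}
\end{equation}
To $m=(\ell_1,\tau_1,\beta,\gamma,\ell_2,\tau_2)\in M$, we associate the pairs
\begin{equation}\label{eq:family}
(A_1,B_1)=P(\ell_1,\tau_1,\theta_1,\pi+\theta_1/2),\qquad (A_2,B_2)=P(\ell_2,\tau_2,\theta_2,\gamma).
\end{equation}
By Proposition~\ref{prop:normal-form}, $[\wt A_1,\wt B_1][\wt A_2,\wt B_2]=\wt R(\pm2\pi)$, and $[A_1,B_1]=R(\beta)$ in $\psl$. So~\eqref{eq:family} defines a representation $\rho_m$ with Euler number $\pm1$, and $\mathfrak S(m)=[\rho_m]$ is a smooth map $M\to\Bc^\pm$.

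We first check that $\mathfrak T\circ\mathfrak S=\id$. We have just identified the angle $\beta$, and Lemma~\ref{lem:dictionary} identifies the lengths and twists. The same lemma gives
\[
Y_1'=R(\pi)E(-r_1)i=E(r_1)i,\qquad Y_2=R(\gamma)E(r_2)i,
\]
where $r_1,r_2$ are defined by~\eqref{eq:r}. These two numbers have the same sign, since $\theta_1$ and $\theta_2$ do. So the clockwise rotation by $\gamma$ about $O=i$ takes $[OY_1')$ to $[OY_2)$, as desired.

It remains to see that $\mathfrak S$ is onto. Given $[\rho]\in\Bc^\pm$, we conjugate $\rho$ so that $O=i$. By Proposition~\ref{prop:normal-form}, we can write $(A_j,B_j)=P(\ell_j,\tau_j,\theta_j,\phi_j)$ for $j=1,2$, and~\eqref{eq:euler} becomes $\theta_1+\theta_2=\pm2\pi$. Thus~\eqref{eq:thetas} holds for some $\beta$. A further conjugation by a rotation achieves $\phi_1=\pi+\theta_1/2$, and then $\rho$ has the form~\eqref{eq:family}. We conclude that $\mathfrak S$ and the restriction of $\mathfrak T$ to $\Bc^\pm$ are smooth inverses of each other.
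\end{proof}

\subsection{Symplectic structure}\label{sec:symplectic}
The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:wolpert}
On both $\Bc^+$ and $\Bc^-$, we have
\begin{equation}\label{eq:wolpert}
\wG=-d\ell_1\wedge d\tau_1-d\beta\wedge d\gamma-d\ell_2\wedge d\tau_2.
\end{equation}
\end{thm}
\begin{proof}
We use the family~\eqref{eq:family} over $U=M$. For either sign, $\theta_1\equiv\beta$ and $\theta_2\equiv-\beta$ modulo $2\pi$. As $R$ is $2\pi$-periodic in $\pgl$, Proposition~\ref{prop:handle} reads
\begin{align*}
[\wh A_1,\wh B_1]&=z(-d\ell_1\wedge d\tau_1)\,\wh R(\beta),\\
[\wh A_2,\wh B_2]&=z(-d\ell_2\wedge d\tau_2)\,\wh R(2\gamma)\,\wh R(\beta+2\gamma)^{-1}.
\end{align*}
By~\eqref{eq:one-parameter}, $\wh R(\beta)\wh R(2\gamma)=z(-d\beta\wedge d\gamma)\,\wh R(\beta+2\gamma)$. Therefore
\[
[\wh A_1,\wh B_1][\wh A_2,\wh B_2]=z\big({-d\ell_1}\wedge d\tau_1-d\beta\wedge d\gamma-d\ell_2\wedge d\tau_2\big),
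\]
and the left-hand side is $z(\mathfrak S^*\wG)$ by Fact~\ref{fact:severa}.
\end{proof}

\begin{rmk}\label{rmk:signs}
We end by comparing signs with~\cite{FM}, where Hamiltonian vector fields are defined by $\wG(X_f,\cdot)=df$. By~\eqref{eq:wolpert}, those of $\ell_1$ and $\beta$ are $\partial/\partial\tau_1$ and $\partial/\partial\gamma$. According to~\eqref{eq:normal-form} and~\eqref{eq:family}, the first flow replaces $B_1$ by $B_1\xi(t)^{-1}$, where $\xi(t)$ translates by $t$ along the oriented axis of $A_1$. The second conjugates $(A_2,B_2)$ by the clockwise rotation of angle $t$ about $O$. These are exactly the genus-2 twist flows of~\cite[Sections~4.4 and~5.3]{FM}.

On the one-holed torus, however, the twist of~\cite[Section~3]{FM} increases along $B\mapsto B\xi(t)$, so it is $\tau_j'=-\tau_j$. In terms of $\tau'_j$, Theorem~\ref{thm:coordinates} is unchanged and~\eqref{eq:wolpert} becomes
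\[
\wG=d\ell_1\wedge d\tau_1'-d\beta\wedge d\gamma+d\ell_2\wedge d\tau_2'.
\]
Rescaling $\wG$ cannot remove this relative sign. The twists in Theorem~\ref{thm:main} must therefore be read in the direction of the genus-2 flows, as in Definition~\ref{defn:length-twist}.
\end{rmk}

\begin{thebibliography}{AMM98}

\bibitem[Abl26]{ablondi}
A.~Ablondi, \emph{A de Rham perspective on the symplectic geometry of Teichm\"uller space}, arXiv:2607.24362 (2026).

\bibitem[AMM98]{AMM}
A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem[BKP25]{BKP}
M.~Bertola, D.~Korotkin, and J.~Pillet, \emph{New systems of log-canonical coordinates on $SL(2,\mathbb C)$ character varieties of compact Riemann surfaces}, arXiv:2505.06830 (2025).

\bibitem[FM25]{FM}
G.~Faraco and A.~Maret, \emph{On the symplectic geometry of branched hyperbolic surfaces in genus two}, arXiv:2511.23323 (2025).

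\bibitem[Gol84]{goldman-symplectic}
W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Gol86]{goldman-flows}
W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[Gol88]{goldman-components}
W.~M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem[Kaw24]{kawazumi}
N.~Kawazumi, \emph{A topological proof of Wolpert's formula for the Weil--Petersson symplectic form in terms of the Fenchel--Nielsen coordinates}, arXiv:2408.04937 (2024).

\bibitem[LG26]{leguilloux}
V.~Le Guilloux, \emph{The Weil--Petersson Riemannian pairing in Fenchel--Nielsen coordinates}, arXiv:2612.22115 (2026).

\bibitem[Mei25]{meinrenken}
E.~Meinrenken, \emph{Introduction to moduli spaces and Dirac geometry}, arXiv:2506.04150 (2025).

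\bibitem[\v{S}ev12]{severa}
P.~\v{S}evera, \emph{Moduli spaces of flat connections and Morita equivalence of quantum tori}, Doc. Math. \textbf{17} (2012), 607--625; arXiv:1106.1366.

\bibitem[Wol85]{wolpert}
S.~Wolpert, \emph{On the Weil--Petersson geometry of the moduli space of curves}, Amer. J. Math. \textbf{107} (1985), 969--997.

\end{thebibliography}

\end{document}
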